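# Wall-crossing for double Hurwitz numbers with arbitrary weight and arbitrary Jack parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn proved a genus zero wall-crossing theorem for interpolations between simple and (strictly) monotone double Hurwitz numbers. We treat all weights, all genera and the Jack deformation of Chapuy and Dołęga at once. We prove that weighted double $b$-Hurwitz numbers are polynomial on each closed chamber of the resonance arrangement, and we determine the jump across every wall. For $b\neq0$ the classical formula fails, and the correct one uses the coproduct and antipode of the affine Yangian. For $b=0$ we obtain a quadratic formula involving only the Hurwitz numbers themselves.

## 1. Introduction

### 1.1 The numbers

Put $\alpha=1+b$. The box in row $i$ and column $j$ of a partition has content $c=\alpha(j-1)-(i-1)$. We evaluate elements of $\Lambda=\mathbb Q[P_0,P_1,\dots]$ on partitions by $P_k(\lambda)=\sum_{\square\in\lambda}c(\square)^k$. Thus $\Lambda$ contains the complete and elementary symmetric functions $h_k,e_k$ of the contents.

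Let $J_\lambda$ be the Jack functions, orthogonal for $\langle p_\lambda,p_\kappa\rangle=\delta_{\lambda\kappa}z_\lambda\alpha^{\ell(\lambda)}$. For $G(z)=\exp\sum_{k\ge0}t_kz^k$, set
$$\tau=\sum_\lambda\frac{J_\lambda(p)J_\lambda(p')}{\langle J_\lambda,J_\lambda\rangle}\prod_{\square\in\lambda}G(c(\square)).$$
For $\mu\in\mathbb Z_{>0}^m$ and $\nu\in\mathbb Z_{>0}^n$ with $|\mu|=|\nu|=d$, and for $f\in\Lambda$, define
$$H^G_{\mu,\nu}=\alpha\prod_i\partial_{p_{\mu_i}}\prod_j\partial_{p'_{\nu_j}}\log\tau\,\Big|_{p=p'=0},\qquad H^f_{\mu,\nu}=f(\partial_{t_0},\partial_{t_1},\dots)H^G_{\mu,\nu}\Big|_{t=0}.$$
These are the connected weighted double $b$-Hurwitz numbers with labelled parts. They lie in $\mathbb Q[b]$ by [CD, §6]. Throughout, $N=m+n\ge3$ and $\Pi=\prod\mu_i\prod\nu_j$. A homogeneous symmetric function $f$ of degree $2g-2+N$ gives a count in genus $g\in\frac12\mathbb Z$.

At $b=0$, the choices $f=P_1^r,\ h_p,\ e_q$ give the simple, monotone and strictly monotone numbers. The choice $f=h_pe_qP_1^r$ gives the *triply mixed* numbers of [HKL].

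Hahn's *triply interpolated* numbers [H] count, with weight $1/d!$, the transitive factorisations $\sigma_2\tau_{p+q+r}\cdots\tau_1\sigma_1=\mathrm{id}$. Here $\sigma_1,\sigma_2$ have labelled cycles of lengths $\mu,\nu$, and the larger entries $s_i$ of the transpositions $\tau_i$ satisfy
$$s_1\le\dots\le s_p<s_{p+1}<\dots<s_{p+q}.\tag{1}$$
They equal the triply mixed numbers if $p=0$ or $q=0$, but not in general.

The walls $|\mu_I|=|\nu_J|$ of the *resonance arrangement* cut the cone $\{|\mu|=|\nu|\}\subset\mathbb R_{>0}^N$ into open chambers. We fix adjacent chambers $\mathfrak c_+,\mathfrak c_-$ such that
$$\delta=|\nu_J|-|\mu_I|$$
is positive on $\mathfrak c_+$ and negative on $\mathfrak c_-$.

### 1.2 Previous results

**The case $b=0$.** For simple numbers, piecewise polynomiality is due to Goulden, Jackson and Vakil [GJV]. Wall-crossing formulas were found in [SSV] in genus zero, and in [CJM] and [J] in all genera. Polynomiality for monotone numbers is due to [GGN].

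The main theorem of [H] is a wall-crossing theorem in genus zero, for $p=0$ or $q=0$. It expresses the jump through products of two or three auxiliary counts with start and end conditions. It has since been extended as follows.

- Hahn, Kramer and Lewański [HKL] proved polynomiality for triply mixed and hypergeometric numbers. They proved wall-crossing in all genera for an enlargement of the triply mixed generating series.
- Hahn and Lewański [HL] proved a formula of the type of [CJM], summing over two partitions of $\delta$, for the tropical summands of (strictly) monotone numbers.
- Hahn, O'Callaghan and Wahl [HOW] extended tropical polynomiality and wall-crossing to all weights.

There are related formulas for completed cycles and leaky covers [SSZ, AKL, HK].

**The case $b\ne0$.** For the simple weight $f=P_1^r$, Chapuy and Dołęga [CD] proved that $d\cdot H^f$ is piecewise polynomial. Hahn and Markwig [HM] removed the factor $d$ at $b=1$ and studied wall-crossing in that case. Fesler, Hahn, Karev and Markwig [FHKM] removed it for all $b$. For their deformed monotone numbers they obtain only a weaker statement, on a refinement of the resonance arrangement.

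To my knowledge, for general $b$, polynomiality on the resonance arrangement was known only for the simple weight, and no wall-crossing formula was known.

### 1.3 New results

**Theorem A.** *For every $f\in\Lambda$ and every chamber $\mathfrak c$ there is a polynomial $\mathcal P^f_{\mathfrak c}(\mu,\nu)$, with coefficients in $\mathbb Q[b]$, that equals $H^f_{\mu,\nu}$ at all positive integer points of the closure of $\mathfrak c$.*

*For $f=P_{k_1}\cdots P_{k_l}$ its degree is at most $\sum(k_i+1)+1-N$. In particular, a genus $g$ count has degree at most $4g-3+N$.*

Write $WC^f=\mathcal P^f_{\mathfrak c_+}-\mathcal P^f_{\mathfrak c_-}$, and let $WC^G$ be the corresponding series in $t$. To state the wall-crossing formula we need some operators.

Let $K=\mathbb Q[b,\alpha^{-1}]$, $\beta=b/\alpha$ and $F=K[p_1,p_2,\dots]$. Put $A_0=0$, and for $k>0$ put $A_k=p_k$ and $A_{-k}=\alpha k\,\partial_{p_k}$. Write $\langle\mu|O|\nu\rangle=\langle p_\mu,Op_\nu\rangle$ and $\langle O\rangle=\langle1,O1\rangle$. Define $D_f$ by $D_fJ_\lambda=f(\lambda)J_\lambda$, and put $D_G=\exp\sum t_kD_{P_k}$. By [St], $D=D_{P_1}$ is the cut-and-join operator
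$$D=\frac1{6\alpha}\sum_{i+j+k=0}{:}A_iA_jA_k{:}+\frac\beta2\sum_{k>0}(k-1)A_kA_{-k},$$
where normal ordering puts negative indices on the right.

Let $Y$ be the free $K$-algebra on a letter $\mathsf D$ of degree $0$ and letters $\mathsf a_k$ of degree $k$, for $k\in\mathbb Z$. Define a homomorphism $\rho$ and an antihomomorphism $\bar\rho$ from $Y$ to $\operatorname{End}F$, and a multiplicative coproduct $\Delta$, by
$$\rho(\mathsf a_k)=A_k,\quad\rho(\mathsf D)=D,\qquad\bar\rho(\mathsf a_k)=-A_k,\quad\bar\rho(\mathsf D)=-D+\beta\sum_{k>0}kA_kA_{-k},$$
$$\Delta\mathsf a_k=\mathsf a_k\otimes1+1\otimes\mathsf a_k,\qquad\Delta\mathsf D=\mathsf D\otimes1+1\otimes\mathsf D+\Omega,\qquad\Omega=\beta\sum_{k>0}k\,\mathsf a_k\otimes\mathsf a_{-k}.$$
Put $\mathsf e_k=(\operatorname{ad}\mathsf D)^k\mathsf a_1$ and $\psi_k=[\mathsf a_{-1},\mathsf e_k]$. Let $Y^0$ be the subalgebra generated by $\mathsf D$ and the $\psi_k$. Lemma 1 constructs, for each $f\in\Lambda$, an element $X\in Y^0$ with $\rho(X)=D_f$. For $f=P_1^r$ one can take $X=\mathsf D^r$.

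**Theorem B.** *Let $X\in Y^0$ satisfy $\rho(X)=D_f$, and write $(\Delta\otimes1)\Delta X=\sum X_{(1)}\otimes X_{(2)}\otimes X_{(3)}$. At every integer point of $\mathfrak c_+$,*
$$WC^f=\frac1{\alpha^{N-1}\Pi}\sum\ \sum_{\eta,\zeta}\frac{\langle\mu_{I^c}|\rho(X_{(1)})|\nu_{J^c}\cup\eta\rangle\ \langle\eta|\bar\rho(X_{(2)})|\zeta\rangle\ \langle\mu_I\cup\zeta|\rho(X_{(3)})|\nu_J\rangle}{\langle p_\eta,p_\eta\rangle\,\langle p_\zeta,p_\zeta\rangle}.$$
*Here $\eta,\zeta$ run over partitions of size at most $\delta$, and the sum is finite.*

At $b=0$ the three operators become $D_G,D_G^{-1},D_G$ in generating series form, which is the shape of the formulas in [CJM, HL]. For $b\ne0$ that formula is false (§4.3). The factors in Theorem B are then generalised counts, in which cycles may be created or removed between branch points.

For $b=0$ we can eliminate all auxiliary counts. Let $W_k=\{-\frac{k-1}2,-\frac{k-3}2,\dots,\frac{k-1}2\}$, and put
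$$\varsigma_\delta(z)=\frac1\delta\sum_{j\in W_\delta}e^{jz}=\frac{\sinh(\delta z/2)}{\delta\sinh(z/2)},\qquad\gamma_k(z)=\prod_{j\in W_k}G(z+j),\qquad\nabla=\sum_{k\ge1}kt_k\partial_{t_{k-1}}.$$

**Theorem C.** *For $b=0$, at every integer point of $\mathfrak c_+$,*
$$WC^G=\delta\,\varsigma_\delta(\nabla)\left[\frac{\big(\varsigma_\delta(\nabla)^{-1}H^G_{\mu_I\cup\delta,\ \nu_J}\big)\big(\varsigma_\delta(\nabla)^{-1}H^G_{\mu_{I^c},\ \nu_{J^c}\cup\delta}\big)}{\gamma_\delta(0)}\right].\tag{2}$$

For $G=e^{tz}$ this is Johnson's formula [J]. The proof uses his fermionic commutators, as do [SSZ] and [HKL].

**Corollary D.** *Let $b=0$.*

1. *The triply mixed numbers are closed under wall-crossing in every genus. Formula (2) holds for $G=e^{wz}(1+vz)/(1-uz)$, with $\nabla$ replaced by $d'(u+v+w)+u^2\partial_u-v^2\partial_v$. Here $d'=d,\ |\nu_J|,\ |\mu_{I^c}|$ in its three successive occurrences.*
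2. *In genus zero, the triply mixed numbers $H_{p,q,r}$ satisfy*
$$WC_{p,q,r}=\delta\sum_{\substack{p_1+p_2=p,\ q_1+q_2=q\\ r_1+r_2=r}}\binom r{r_1}H_{p_1,q_1,r_1}(\mu_I\cup\delta,\nu_J)\,H_{p_2,q_2,r_2}(\mu_{I^c},\nu_{J^c}\cup\delta).$$
3. *For all $p,q,r$, Hahn's triply interpolated numbers agree off the walls with $H^f$ for an explicit $f\in\Lambda$. In every genus they are polynomial of degree at most $4g-3+N$ on each chamber. Their jump is obtained by applying $f(\partial_t)|_{t=0}$ to (2).*

Part 2 replaces the auxiliary counts of [H] by the Hurwitz numbers themselves. Part 3 removes both of his restrictions.

**Method.** We write each chamber polynomial as the expectation of a Lie polynomial, and show that commutators in a suitable convolution algebra preserve polynomial dependence on the parts. The Lie polynomials are the generalised retarded products of quantum field theory [R], also called Dynkin elements [AM]. The formula for $\Delta$ comes from the affine Yangian of $\mathfrak{gl}_1$ [SV, MO]. We prove the properties of both that we need.

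## 2. The convolution algebra

We quote two facts about Jack functions. The first describes the Fock representation of the affine Yangian [SV, T, P], with parameters $(h_1,h_2,h_3)=(\alpha,-1,-b)$. The series $\psi(u)=1+\beta\sum_{k\ge0}\psi_ku^{-k-1}$ satisfies
$$\rho(\psi(u))J_\lambda=\Big(1+\frac bu\Big)\prod_{\square\in\lambda}\varphi(u-c(\square))\,J_\lambda,\qquad\varphi(z)=1+\frac{2\alpha b}{(z-\alpha)(z+1)(z+b)}.\tag{3}$$

The second is the theorem of Nazarov and Sklyanin [NS], which we use only for the degree bound. Let $L_{ij}=A_{j-i}+b\,i\,\delta_{ij}$ for $i,j\ge1$, and let $B_k=\sum_{i,j}A_i(L^k)_{ij}A_{-j}$. Then
$$\Big(1-\sum_{k\ge0}B_ku^{-k-2}\Big)J_\lambda=\prod_{\square\in\lambda}\Big(1-\frac\alpha{(u-c(\square))(u-c(\square)-b)}\Big)J_\lambda.\tag{4}$$

The *right degree* of $X'\otimes X''$ is $\deg X''$. Each $\Delta X$ has only finitely many terms of right degree above any given bound. A check on generators shows that $\Delta$ is coassociative, with counit $\varepsilon$ killing all letters. A *character* of $Y^0$ means a $K$-algebra homomorphism to $\mathbb Q(b)$.

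**Lemma 1.**

(a) *For $X\in Y^0$, the coproduct $\Delta X$ equals $\Delta_0X$ plus terms of negative right degree, where $\Delta_0:Y^0\to Y^0\otimes Y^0$ is a homomorphism.*

(b) *There are $\mathsf P_k\in Y^0\cap\ker\varepsilon$ with $\rho(\mathsf P_k)=D_{P_k}$ such that, for all characters $\chi,\chi'$,*
$$(\chi\otimes\chi')\Delta_0\mathsf P_k=\chi(\mathsf P_k)+\chi'(\mathsf P_k).$$
*At $b=0$ the $\mathsf P_k$ are Lie polynomials in the letters.*

*Proof.* By induction, $\Delta\mathsf e_k$ equals $1\otimes\mathsf e_k+Z_k$ plus terms of negative right degree, where
$$Z_0=\mathsf a_1\otimes1,\qquad Z_{k+1}=[\mathsf D\otimes1+1\otimes\mathsf D,Z_k]+\beta\,\mathsf a_1\otimes\psi_k.$$
Take the commutator with $\Delta\mathsf a_{-1}$. The part of right degree $1$ is $[\mathsf a_{-1}\otimes1,1\otimes\mathsf e_k]=0$. The part of right degree $0$ is
$$\Delta_0\psi_k=\psi_k\otimes1+1\otimes\psi_k+\beta\sum_{i+j+l=k-1}\binom{i+l}l\psi_i\otimes(\operatorname{ad}\mathsf D)^l\psi_j.$$
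Together with the formula for $\Delta\mathsf D$, this proves (a).

Characters kill commutators, so $(\chi\otimes\chi')\Delta_0\psi(u)=\chi(\psi(u))\chi'(\psi(u))$. Hence the coefficients of $\beta^{-1}\log\psi(u)=\sum\ell_ju^{-j-1}$, which lie in $Y^0\cap\ker\varepsilon$, have the additivity property in (b).

By (3), $\rho(\ell_0)=\alpha$. Also by (3), $\rho(\ell_{k+2})$ has eigenvalue $\alpha^2(k+1)(k+2)P_k$ plus a $K$-linear combination of $1,P_0,\dots,P_{k-1}$. Solving this triangular system defines $\mathsf P_k$ as a $K$-linear combination of $\ell_0,\ell_2,\ell_3,\dots,\ell_{k+2}$. At $b=0$ we have $\ell_j=\psi_j$. ∎

Put $\mathsf G=\exp\sum t_k\mathsf P_k$, so that $\rho(\mathsf G)=D_G$.

Let $\mathcal C_s$ be the space of linear maps $\Phi:Y\to\operatorname{End}F$ that send each word $X$ to an operator of degree $s+\deg X$. On $\mathcal C=\bigoplus\mathcal C_s$ define
$$(\Phi*\Psi)(X)=\sum\Phi(X_{(1)})\Psi(X_{(2)}).$$
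This sum is finite on each vector, since operators of sufficiently negative degree kill that vector. The same holds for iterated products, so $\mathcal C$ is an associative graded algebra. We regard a homogeneous operator $O$ as the element $X\mapsto\varepsilon(X)O$.

We have
$$\rho*\bar\rho=\bar\rho*\rho=1.$$
On letters this follows from the definitions. It extends to words by induction, because $\rho$ is multiplicative and $\bar\rho$ is antimultiplicative. Put $\tilde A_k=\rho*A_k*\bar\rho$.

For $\Phi\in\mathcal C$, let $\langle\Phi\rangle$ be the functional $X\mapsto\langle\Phi(X)\rangle$ on $Y^0$.

**Lemma 2.** *Let $\Phi\in\mathcal C_s$ and $\Psi\in\mathcal C_{-s}$. If $s>0$, then $\langle\Phi*\Psi\rangle=0$. If $s=0$, then $\langle\Phi*\Psi\rangle=(\langle\Phi\rangle\otimes\langle\Psi\rangle)\Delta_0$.*

*Proof.* By Lemma 1(a), the vector $\Psi(X_{(2)})1$ has degree at most $-s$. Vectors of negative degree vanish, and vectors of degree zero are scalars. ∎

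## 3. Locality

Write $\Sigma k$ for the sum of the entries of an integer vector $k$. A *field* is a sequence of operators
$$U_k=\sum_{i\in\mathbb Z^a,\ \Sigma i=k}u(i)\,{:}A_{i_1}\cdots A_{i_a}{:}\qquad(k\in\mathbb Z),$$
where $a\ge0$ and $u$ is a polynomial. A family of operators $O(s)$, indexed by $s\in\mathbb Z^e$, is *local* if it is a finite sum of terms $w(s)U_{\Sigma s}$, with $w$ a polynomial and $U$ a field. For a local family, $\langle O(s)\rangle$ is polynomial on the whole hyperplane $\Sigma s=0$.

The next lemma is a form of Ehrhart reciprocity for a simplex.

**Lemma 3.** *Let $j\ge1$. For each polynomial $w(k_1,\dots,k_j)$ there is a polynomial $\tilde w$, depending linearly on $w$, such that for all $M\in\mathbb Z$,*
$$\sum_{k\in\mathbb Z_{>0}^j,\ \Sigma k=M}w(k)=\tilde w(M)\mathbf 1_{M>0},\qquad(-1)^j\sum_{k\in\mathbb Z_{\le0}^j,\ \Sigma k=M}w(k)=-\tilde w(M)\mathbf 1_{M\le0}.$$

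*Proof.* The case $j=1$ is trivial. For $j=2$, choose a polynomial $S$ with $S(k,M)-S(k-1,M)=w(k,M-k)$. Both sums telescope, and $\tilde w(M)=S(M-1,M)-S(0,M)$. For $j>2$, apply the induction hypothesis to the first $j-1$ variables and then use the case $j=2$. ∎

We next prove a version of the standard closure of fields under commutators and normally ordered products.

**Lemma 4.** *Let $U,V$ be fields, let $j\ge0$, and let $w$ be a polynomial. The following family is local in $(s,s')\in\mathbb Z^2$:*
$$\sum_{k\in\mathbb Z_{>0}^j}w(k)\,U_{s+\Sigma k}V_{s'-\Sigma k}-(-1)^j\sum_{k\in\mathbb Z_{\le0}^j}w(k)\,V_{s'-\Sigma k}U_{s+\Sigma k}.$$
*For $j=0$ this says that commutators are local.*

*Proof.* Both sums are finite on each vector. Expand them by Wick's theorem, and fix a set of $c$ contractions between factors of $U$ and factors of $V$. Let $i$ and $i'$ be the indices of the uncontracted factors of $U$ and $V$. Let $l_1,\dots,l_c$ be the indices of the contracted factors of $V$; their partners have the opposite indices.

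The $a$-th contraction contributes $\alpha l_a\mathbf 1_{l_a>0}$ in $UV$ and $-\alpha l_a\mathbf 1_{l_a\le0}$ in $VU$. In both orders the constraints are
$$\Sigma i+\Sigma i'=s+s',\qquad\Sigma k+\Sigma l=M,\qquad\text{where }M=s'-\Sigma i'.$$
So the normally ordered monomial with indices $(i,i')$ has coefficient
$$\sum_{\substack{k,l>0\\ \Sigma k+\Sigma l=M}}W-(-1)^{j+c}\sum_{\substack{k,l\le0\\ \Sigma k+\Sigma l=M}}W,$$
with the same polynomial $W(k,l;i,i')$ in both sums. If $j+c=0$, this is zero. Otherwise Lemma 3 shows that it equals $\tilde W(M;i,i')$, a polynomial in $s',i,i'$. ∎

A *pattern* $X(k)$ is a word in which the indices $k$ of the letters $\mathsf a$ are independent integer variables. Call a family $\Phi_s\in\mathcal C_{\Sigma s}$ *local* if $(s,k)\mapsto\Phi_s(X(k))$ is local for every pattern.

**Proposition 5.** *The families $A_s$ and $\tilde A_s$ in $\mathcal C$ are local. If $\Phi_s$ and $\Psi_{s'}$ are local, then $\Phi_s*\Psi_{s'}-\Psi_{s'}*\Phi_s$ is local in $(s,s')$.*

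*Proof.* The claim for $A_s$ is immediate. For $\tilde A_s$ we use induction on the length of the pattern $X$, starting from $\tilde A_s(1)=A_s$. Put $O=\tilde A_s(X)$. Then $\tilde A_s(\mathsf a_kX)=[A_k,O]$, which is local by Lemma 4. Also,
$$\begin{aligned}\tilde A_s(\mathsf DX)&=DO+O\bar\rho(\mathsf D)-\beta\sum_{k>0}kA_kOA_{-k}\\&=[D',O]+\frac\beta2\Big(\sum_{k>0}kA_k[A_{-k},O]+\sum_{k\le0}k[A_{-k},O]A_k\Big),\end{aligned}$$
where
$$D'=D-\frac\beta2\sum_{k>0}kA_kA_{-k}=\frac1{6\alpha}\sum_{i+j+k=0}{:}A_iA_jA_k{:}-\frac\beta4\sum_{i+j=0}{:}A_iA_j{:}.$$
The operator $D'$ is a sum of zero modes of fields, so $[D',O]$ is local. The expression in parentheses is local by Lemma 4 with $j=1$.

Now consider the commutator, evaluated on a pattern $X$. A term of $\Delta X$ arises by sending each letter to one tensor factor, except that a letter $\mathsf D$ may instead be split by $\Omega$. Fix which letters go to $\Phi$, which go to $\Psi$, and which $j$ letters are split.

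Let $X'(k)$ consist of the letters going to $\Phi$, with $\mathsf a_{k_1},\dots,\mathsf a_{k_j}$ at the split positions. Define $X''(k)$ likewise for $\Psi$. This choice contributes $\beta^j$ times
$$\sum_{k\in\mathbb Z^j_{>0}}k_1\cdots k_j\,\Phi_s(X'(k))\Psi_{s'}(X''(-k))-(-1)^j\sum_{k\in\mathbb Z^j_{\le0}}k_1\cdots k_j\,\Psi_{s'}(X''(-k))\Phi_s(X'(k)).$$
Expand both local families in fields and apply Lemma 4. ∎

## 4. Proofs of Theorems A and B

### 4.1 Dynkin elements

Let $O_1,\dots,O_N$ be elements of an associative algebra. For $S\subset[N]$, let $O_S$ be the product of the $O_i$ with $i\in S$, in increasing order.

Write $y(T)=\sum_{i\in T}y_i$. Call $y\in\mathbb R^S$ *generic* if $y(S)=0$ and $y(T)\ne0$ for all proper nonempty $T\subset S$. An ordered set partition $(S_1,\dots,S_k)$ of $S$ is *admissible* if $y(S_1\cup\dots\cup S_j)>0$ for $1\le j<k$. Define
$$R_y=\sum_{\text{admissible}}(-1)^{k-1}O_{S_1}\cdots O_{S_k}.$$

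**Lemma 6** (cf. [R, AM]). *$R_y$ is a multilinear Lie polynomial in the $O_i$, $i\in S$.*

*Proof.* We use induction on $|S|$, the case $|S|=1$ being trivial. Let $i=\min S$.

Suppose first that $y_i$ is the only positive coordinate. Then admissibility means $i\in S_1$. Splitting $i$ off from $S_1$ as a new first block, or merging it back, is a sign-reversing involution. So $R_y=0$.

Now let $y^\pm$ lie in adjacent chambers, with $y^+(T)>0>y^-(T)$, and let $y$ be a general point of their common facet. The sums for $y^+$ and $y^-$ differ exactly in the partitions having $T$ or $S\setminus T$ as an initial union of blocks. Hence
$$R_{y^+}-R_{y^-}=[R_{y|S\setminus T},R_{y|T}].$$
This is a Lie polynomial by induction. Any two chambers are joined by a sequence of adjacent chambers, so the lemma follows. ∎

### 4.2 Proof of Theorem A

**Construction of the polynomial.** Use the coordinates $x=(-\mu,\nu)$. For arbitrary $x\in\mathbb Z^N$, define elements of $\mathcal C$ by $O_i=A_{x_i}$ for $i\le m$ and $O_i=\tilde A_{x_i}$ for $i>m$. Fix $y\in\mathfrak c$. For $X\in Y^0$ and $\Sigma x=0$, put
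$$Q_{\mathfrak c}(X;x)=\langle R_y*\rho\rangle(X).$$

By Lemma 6 and Proposition 5, $R_y$ is a local family in $x$. By Lemma 2, $Q_{\mathfrak c}(X;x)$ is a fixed finite linear combination of expectations $\langle R_y(X')\rangle$, for words $X'$ of degree zero. It is therefore a polynomial on the whole hyperplane $\Sigma x=0$.

This polynomial vanishes when $x_i=0$, because then $O_i=0$. Since $N\ge3$, the forms $x_i$ are pairwise nonproportional on the hyperplane. So $Q_{\mathfrak c}$ is divisible by $\Pi$.

**Its values on the closed chamber.** If $S\subset[N]$ indexes the parts $\mu_{I'},\nu_{J'}$, put
$$M_S=O_S*\rho=\Big(\prod_{i\in I'}A_{-\mu_i}\Big)*\rho*\Big(\prod_{j\in J'}A_{\nu_j}\Big).$$
Then
$$Q_{\mathfrak c}(X;x)=\sum_{\text{admissible}}(-1)^{k-1}\langle M_{S_1}*\bar\rho*M_{S_2}*\dots*\bar\rho*M_{S_k}\rangle(X).\tag{5}$$
By Lemma 2, a term vanishes if $x(S_1\cup\dots\cup S_j)>0$ for some $j$. So for a positive integer point $(\mu,\nu)$ in the closure of $\mathfrak c$, only the terms with all $x(S_j)=0$ survive.

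We evaluate a surviving term on $\mathsf G$. By Lemma 2, it is the convolution, with respect to $\Delta_0$, of the functionals $\langle M_{S_j}\rangle$ and $\langle\bar\rho\rangle$.

Each $\langle M_S\rangle$ is a linear combination of the characters $\chi_\lambda$ by which $Y^0$ acts on the $J_\lambda$. The functional $\langle\bar\rho\rangle$ is also a character. It kills every $\mathsf P_k$, by Lemma 1(b), the identity $\bar\rho*\rho=1$, and $P_k(\emptyset)=0$. By Lemma 1(b) again, the value of a convolution of characters on $\mathsf G$ is the product of their values. The term therefore equals $\prod_j\langle M_{S_j}\rangle(\mathsf G)$.

Given an ordering of $k$ blocks, exactly one cyclic shift is admissible: the one starting just after the unique minimum of the partial sums of $y$. So each unordered partition has $(k-1)!$ admissible orderings, and
$$Q_{\mathfrak c}(\mathsf G;x)=\sum_{\{S_1,\dots,S_k\}}(-1)^{k-1}(k-1)!\prod_j\langle M_{S_j}\rangle(\mathsf G).$$
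Here $\langle M_S\rangle(\mathsf G)=\langle\mu_{I'}|D_G|\nu_{J'}\rangle$. This is the corresponding derivative of $\tau$ at zero, multiplied by $\alpha^{|S|}\prod_{I'}\mu_i\prod_{J'}\nu_j$. The formula for derivatives of a logarithm now gives
$$Q_{\mathfrak c}(\mathsf G;x)=\alpha^{N-1}\,\Pi\,H^G_{\mu,\nu}.$$

This proves polynomiality over $K$. The integer points of $\mathfrak c$ are Zariski dense in the hyperplane, and the values of $H^f$ lie in $\mathbb Q[b]$. By interpolation, the coefficients of $\mathcal P^f_{\mathfrak c}$ lie in $\mathbb Q[b]$.

**The degree.** It suffices to treat each real $b>-1$. Give $F$ the $\ell^1$ norm in the basis $p_\lambda$. For $v$ of degree at most $d$,
$$\|A_kv\|=\|v\|\quad(k>0),\qquad\sum_{k>0}\|A_{-k}v\|\le\alpha d\,\|v\|.$$
Hence $L$ has norm $O(d)$ on columns $(v_i)$ with $\deg v_i=d-i$, normed by $\sum\|v_i\|$. So $\|B_k\|=O(d^{k+1})$ in degree $d$.

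Take logarithms in (4) and extract the coefficient of $u^{-k-2}$. On the left we get a combination of products $B_{j_1}\cdots B_{j_s}$ with $\sum(j_i+2)=k+2$, each of norm $O(d^{k+1})$. On the right we get $-\alpha(k+1)P_k$ plus a combination of $P_0,\dots,P_{k-1}$. By induction, $\|D_{P_k}\|=O(d^{k+1})$. Thus $\|D_f\|=O(d^w)$, where $w=\sum(k_i+1)$.

Off the walls,
$$\Big(\prod\nu_j\Big)H^f_{\mu,\nu}=\alpha^{1-n}\,|\operatorname{Aut}\mu|\,[p_\mu]D_fp_\nu.$$
Sum the absolute values over the integer points of $\mathfrak c$ with $d\le d_0$. There are $O(d_0^n)$ choices of $\nu$, so the right side sums to $O(d_0^{w+n})$. If $\mathcal P^f_{\mathfrak c}$ is nonzero of degree $e$, Riemann sums show that the left side sums to $(C+o(1))d_0^{e+n+N-1}$ with $C>0$. Hence $e\le w+1-N$.

For a symmetric function of degree $2g-2+N$, every monomial in the $P_k$ has $w\le2(2g-2+N)$. This gives the last assertion. ∎

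### 4.3 Proof of Theorem B

At integer points of an open chamber $\mathfrak c$, only the one-block term of (5) survives, and it equals $\langle\mu|D_f|\nu\rangle$. Therefore $Q_{\mathfrak c}(X;\cdot)=\alpha^{N-1}\Pi\,\mathcal P^f_{\mathfrak c}$ as polynomials.

Let $T\subset[N]$ index the parts $\mu_I,\nu_J$, so that $x(T)=\delta$. Evaluate (5) for the chamber $\mathfrak c_-$ at an integer point of $\mathfrak c_+$. In a surviving term, every proper initial union of blocks has positive sum on $\mathfrak c_-$ and negative sum on $\mathfrak c_+$. The only such set is $T^c$. So only the partitions $([N])$ and $(T^c,T)$ survive, and
$$\alpha^{N-1}\,\Pi\,WC^f=\langle M_{T^c}*\bar\rho*M_T\rangle(X).\tag{6}$$
Inserting the orthogonal basis of power sums on both sides of $\bar\rho(X_{(2)})$ gives the stated formula.

Lemma 1(a) and coassociativity give $\deg X_{(3)}\le0\le\deg X_{(1)}$. Hence $|\zeta|=\delta+\deg X_{(3)}$ and $|\eta|=\delta-\deg X_{(1)}$ are at most $\delta$. Since these sizes are nonnegative, only finitely many terms contribute. ∎

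**Example.** Take $m=n=2$, $f=P_1^3$ and $\delta=\nu_1-\mu_1$. Put $E=\sum\binom{\mu_i}2+\sum\binom{\nu_j}2$. Off the walls, a contribution to $D^3$ consists of one cut, one join and one diagonal step. Listing them gives
$$\frac{H^f}b=d\Big(E+\binom d2\Big)+\sum_{\nu_j>\mu_i}(\nu_j-\mu_i)\Big(E+\binom{\mu_i}2+\binom{\nu_{3-j}}2+\binom{\nu_j-\mu_i}2\Big).$$
Hence $WC^f=b\delta(3E+\delta^2)$.

In Theorem B with $X=\mathsf D^3$, the terms without $\Omega$ give $b\delta(3E+6\delta^2)$. The terms with $\Omega$ in tensor positions $12$, $23$ and $13$ give $-3b\delta^3$, $-3b\delta^3$ and $b\delta^3$. The totals agree. The classical formula, with operators $D_G,D_G^{-1},D_G$, would give the wrong answer $3b\delta E$.

## 5. The case $b=0$

### 5.1 Proof of Theorem C

At $b=0$ all letters are primitive for $\Delta$, and hence so are the $\mathsf P_k$. Thus $\Delta\mathsf G=\mathsf G\otimes\mathsf G$ and $\bar\rho(\mathsf G)=D_G^{-1}$. Formula (6) becomes
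$$\Pi\,WC^G=\langle O_{T^c}O_T\rangle,$$
where the $O_i$ are now the operators $A_{-\mu_i}$ and $D_GA_{\nu_j}D_G^{-1}$.

Let $y$ be a general point of the common facet of $\mathfrak c_\pm$. Put $R=R_{y|T}$ and $R'=R_{y|T^c}$. In each term of $R$ with several blocks, the last block has negative degree. In each such term of $R'$, the first block has positive degree. So $R$ agrees with $O_T$ on the vector $1$, and $R'$ agrees with $O_{T^c}$ under the functional $\langle1,\cdot\,\rangle$.

Put $H_1=H^G_{\mu_I\cup\delta,\nu_J}$ and $H_2=H^G_{\mu_{I^c},\nu_{J^c}\cup\delta}$. Their arguments lie on no wall, because $x$ lies on none. So they equal the disconnected numbers. Write $\Pi=\Pi_1\Pi_2$ according to $T,T^c$. Then
$$\Pi\,WC^G=\langle R'R\rangle,\qquad\delta\,\Pi_1H_1=\langle A_{-\delta}R\rangle,\qquad\delta\,\Pi_2H_2=\langle R'D_GA_\delta D_G^{-1}\rangle.\tag{7}$$

We use the infinite wedge, with matrix units $E_{a,a'}$ for $a,a'\in\mathbb Z+\frac12$ (see [J]). For $k\ne0$ and $\phi\in\mathbb Q[z][[t]]$, let
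$$\mathcal E_k[\phi]=\sum_a\phi(a+k/2)E_{a+k,a}.$$
Then $A_k=\mathcal E_k[1]$. For $k>0$, the operator $E_{a+k,a}$ adds a border strip with contents $a+k/2+W_k$, so $D_GA_kD_G^{-1}=\mathcal E_k[\gamma_k]$. Multiplying matrix units gives, for $k+l\ne0$,
$$[\mathcal E_k[\phi],\mathcal E_l[\xi]]=\mathcal E_{k+l}\big[\phi(z+\tfrac l2)\xi(z-\tfrac k2)-\phi(z-\tfrac l2)\xi(z+\tfrac k2)\big].$$

Call $\phi$ *covariant* if $\nabla\phi=\partial_z\phi$. The series $G$ is covariant, and covariance is preserved by sums, products and shifts of $z$. No proper nonempty subset of the $x_i$ sums to zero, so Lemma 6 gives
$$R=\mathcal E_\delta[\phi],\qquad R'=\mathcal E_{-\delta}[\xi]$$
with $\phi,\xi$ covariant.

A covariant series satisfies $\phi(j)=e^{j\nabla}\phi(0)$. So for any covariant $\phi,\xi$,
$$\langle\mathcal E_{-\delta}[\xi]\,\mathcal E_\delta[\phi]\rangle=\sum_{j\in W_\delta}\xi(j)\phi(j)=\delta\,\varsigma_\delta(\nabla)[\xi(0)\phi(0)].$$
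Thus (7) reads
$$\Pi\,WC^G=\delta\,\varsigma_\delta(\nabla)[\xi(0)\phi(0)],\qquad\Pi_1H_1=\varsigma_\delta(\nabla)\phi(0),\qquad\Pi_2H_2=\varsigma_\delta(\nabla)[\xi(0)\gamma_\delta(0)].$$
If $t_k$ has weight $k$, then $\nabla$ raises weight by one, so $\varsigma_\delta(\nabla)$ is invertible. Eliminating $\phi(0)$ and $\xi(0)$ gives (2). ∎

### 5.2 Proof of Corollary D

**Part 1.** The three series acted on in (2) depend on $t_0$ only through a factor $e^{d't_0}$, with $d'$ as stated. For the outer one, this uses $|\nu_J|+|\mu_{I^c}|-\delta=d$.

Specialise $t_0=0$, $t_1=u+v+w$ and $t_k=(u^k-(-v)^k)/k$ for $k\ge2$. Then $(u^2\partial_u-v^2\partial_v)t_k=(k+1)t_{k+1}$ for $k\ge1$. The chain rule gives the claim.

**Part 2.** After this specialisation, $H^G=\sum H_{p,q,r}u^pv^qw^r/r!$. By the Riemann–Hurwitz formula, a series with $N'$ parts has no terms of total degree below $N'-2$, and that degree is genus zero. The two factors in (2) have $N+2$ parts in total. Both $\varsigma_\delta(\nabla)^{\pm1}$ and $\gamma_\delta(0)$ equal $1$ to lowest order. Now take the terms of total degree $N-2$.

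**Part 3.** Off the walls, transitivity is automatic. Let $Z_d\in\mathbb Q[S_d]$ be the sum of the products $\tau_{p+q+r}\cdots\tau_1$ over all sequences satisfying (1). This element need not be central. However, the class sums of $\mu$ and $\nu$ are central, so character orthogonality shows that Hahn's number equals
$$\frac1\Pi\sum_{\lambda\vdash d}\chi^\lambda_\mu\,\chi^\lambda_\nu\,\frac{\chi^\lambda(Z_d)}{\dim\lambda}.$$

Condition (1) depends only on the relative order of the entries. For a partition $\kappa$, let $n_\kappa$ count the sequences satisfying (1) whose entries form exactly the set $\{1,\dots,|\kappa|\}$ and whose product has cycle type $\kappa$. Grouping sequences by their set of entries gives
$$\frac{\chi^\lambda(Z_d)}{\dim\lambda}=f(\lambda),\qquad f(\lambda)=\sum_{|\kappa|\le2(p+q+r)}n_\kappa\binom d{|\kappa|}\frac{\chi^\lambda_{\kappa\cup1^{d-|\kappa|}}}{\dim\lambda}.$$

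By Kerov and Olshanski [KO], the summand indexed by $\kappa$ is an element of $\Lambda$ of degree at most $|\kappa|$, when $P_k$ is given degree $k+1$. So Hahn's number equals $H^f$ off the walls, and Theorems A and C apply. The degree is at most $2(p+q+r)+1-N=4g-3+N$. ∎

## References

- [AKL] D. Accadia, M. Karev, D. Lewański, *Completed cycles leaky Hurwitz numbers*, arXiv:2502.00860.
- [AM] M. Aguiar, S. Mahajan, *Topics in Hyperplane Arrangements*, AMS, 2017.
- [CD] G. Chapuy, M. Dołęga, *Non-orientable branched coverings, b-Hurwitz numbers, and positivity for multiparametric Jack expansions*, Adv. Math. 409 (2022).
- [CJM] R. Cavalieri, P. Johnson, H. Markwig, *Wall crossings for double Hurwitz numbers*, Adv. Math. 228 (2011).
- [FHKM] R. Fesler, M. A. Hahn, M. Karev, H. Markwig, *A refined twist on Hurwitz numbers*, arXiv:2508.06188.
- [GGN] I. Goulden, M. Guay-Paquet, J. Novak, *Toda equations and piecewise polynomiality for mixed double Hurwitz numbers*, SIGMA 12 (2016).
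- [GJV] I. Goulden, D. Jackson, R. Vakil, *Towards the geometry of double Hurwitz numbers*, Adv. Math. 198 (2005).
- [H] M. A. Hahn, *A monodromy graph approach to the piecewise polynomiality of simple, monotone and Grothendieck dessins d'enfants double Hurwitz numbers*, arXiv, March 2017.
- [HK] M. A. Hahn, R. Kramer, *Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers*, arXiv:2603.06094.
- [HKL] M. A. Hahn, R. Kramer, D. Lewański, *Wall-crossing formulae and strong piecewise polynomiality for mixed Grothendieck dessins d'enfant, monotone, and double simple Hurwitz numbers*, arXiv:1710.01047.
- [HL] M. A. Hahn, D. Lewański, *Wall-crossing and recursion formulae for tropical Jucys covers*, arXiv:1905.02247.
- [HM] M. A. Hahn, H. Markwig, *Twisted Hurwitz numbers: tropical and polynomial structures*, Algebr. Comb. 7 (2024).
- [HOW] M. A. Hahn, B. O'Callaghan, J. Wahl, *Tropicalising hypergeometric τ-functions*, arXiv:2511.00463.
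- [J] P. Johnson, *Double Hurwitz numbers via the infinite wedge*, arXiv:1008.3266.
- [KO] S. Kerov, G. Olshanski, *Polynomial functions on the set of Young diagrams*, C. R. Acad. Sci. Paris 319 (1994).
- [MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019).
- [NS] M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013).
- [P] T. Procházka, *W-symmetry, topological vertex and affine Yangian*, JHEP 10 (2016), 077.
- [R] D. Ruelle, *Connection between Wightman functions and Green functions in p-space*, Nuovo Cimento 19 (1961).
- [SSV] S. Shadrin, M. Shapiro, A. Vainshtein, *Chamber behavior of double Hurwitz numbers in genus 0*, Adv. Math. 217 (2008).
- [SSZ] S. Shadrin, L. Spitz, D. Zvonkine, *On double Hurwitz numbers with completed cycles*, arXiv:1103.3120.
- [St] R. Stanley, *Some combinatorial properties of Jack symmetric functions*, Adv. Math. 77 (1989).
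- [SV] O. Schiffmann, E. Vasserot, *Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$*, Publ. Math. IHÉS 118 (2013).
- [T] A. Tsymbaliuk, *The affine Yangian of $\mathfrak{gl}_1$ revisited*, Adv. Math. 304 (2017).
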